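# Counterexamples to the rationality conjecture for sequential topological complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rationality conjecture of Farber and Oprea, in the form left open by Farber, Kishimoto and Stanley, asserts that the sequential topological complexity $\mathrm{TC}_s(X)$ of a finite complex is eventually a linear function of $s$. We disprove it. For every recursively enumerable set $S$ we construct a finite 3-complex with $\mathrm{TC}_s=3s-1$ for $s\in S$ and $\mathrm{TC}_s=3s$ otherwise. Thus the generating function need not be rational, and its coefficients need not be computable. We also construct closed manifolds, including simply connected ones, for which $\lim \mathrm{TC}_s/s$ is not an integer.

## 1. Introduction

Let $X$ be a finite connected CW complex and let $s\ge2$. The *sequential topological complexity* $\mathrm{TC}_s(X)$ of Farber and Rudyak [Fa, Ru] is the least $k$ such that $X^s$ is covered by $k+1$ open sets, each deformable in $X^s$ into the diagonal. With Lusternik–Schnirelmann category normalized in the same way, one has [BGRT]
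$$\operatorname{cat}(X^{s-1})\le \mathrm{TC}_s(X)\le \operatorname{cat}(X^s)\le s\dim X. \tag{1}$$

Farber and Oprea [FO] conjectured that
$$\mathcal F_X(x)=\sum_{s\ge2}\mathrm{TC}_s(X)\,x^{s-1}$$
always has the form $P(x)/(1-x)^2$, where $P$ is an integer polynomial with $P(1)=\operatorname{cat}X$. Farber, Kishimoto and Stanley [FKS] showed that the equality $P(1)=\operatorname{cat}X$ can fail. Their example has $\mathrm{TC}_s=s$, and they proposed the remaining assertion as a conjecture.

**Rationality conjecture** [FO, FKS]. *For every finite connected complex $X$, the series $(1-x)^2\mathcal F_X(x)$ is a polynomial. Equivalently, $\mathrm{TC}_{s+1}(X)-\mathrm{TC}_s(X)$ is eventually constant.*

**Previous results.** The analogue for zero-divisor cup length over a field is a theorem [FKS]. The conjecture itself holds for:

- spheres, orientable surfaces, simply connected symplectic manifolds and right-angled Artin groups [FO];
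- torsion-free hyperbolic groups [HL];
- even-dimensional real projective spaces [CGG, Da];
- symmetric products of non-orientable surfaces [GJ].

Cadavid-Aguilar, Cohen, González, Hughes and Vandembroucq [CCGHV] studied when $\mathrm{TC}_s(M)=s\dim M$ for manifolds with abelian fundamental group, and obtained further families with eventually linear $\mathrm{TC}_s$. To my knowledge, no counterexample was known.

**New results.** Our main theorem determines exactly which sets can occur as $\{s:\mathrm{TC}_s(X)<s\dim X\}$, and shows that all of them occur in dimension three.

**Theorem A.** *Let $S\subseteq\{2,3,\dots\}$ be recursively enumerable. There is a finite connected 3-dimensional complex $X$ such that, for every $s\ge2$,*
$$\mathrm{TC}_s(X)=\begin{cases}3s-1,&s\in S,\\ 3s,&s\notin S.\end{cases}$$
*If $S=\{3,5,7,\dots\}$, one can take $\pi_1X=\mathbb Z^6$.*

*Conversely, for every finite connected complex $X$, the set $\{s:\mathrm{TC}_s(X)<s\dim X\}$ is recursively enumerable.*

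**Corollary.**

1. *There is a finite 3-complex with*
$$\mathcal F_X(x)=\frac{3x(2-x)}{(1-x)^2}-\sum_{k\ge0}x^{2^k}.$$
*This function has the unit circle as a natural boundary, so it is neither rational nor algebraic.*
2. *There is a single finite 3-complex $X$ for which the function $s\mapsto\mathrm{TC}_s(X)$ is not computable.*

For the first statement take $S=\{2^k+1:k\ge0\}$. For the second take $S$ recursively enumerable but not recursive.

The conjecture also fails for closed manifolds and for simply connected spaces, by a different mechanism.

**Theorem B.** *For every $b\ge1$ there are a closed orientable smooth 4-manifold $M$ with $\pi_1M=\mathbb Z^3\times\mathbb Z/2^b$, and a closed simply connected smooth 6-manifold $M'$, such that for all $s\ge1$*
$$\operatorname{cat}(M^s)=4s-\lfloor s/b\rfloor,\qquad \operatorname{cat}((M')^s)=3s-\lfloor s/b\rfloor .$$
*Consequently $\mathrm{TC}_s(M)/s\to4-1/b$ and $\mathrm{TC}_s(M')/s\to3-1/b$.*

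An eventually linear integer sequence has integer slope, so these are counterexamples whenever $b\ge2$. Taking Cartesian powers of $M'$, every element of $\mathbb Q/\mathbb Z$ is represented by the growth rate of $\mathrm{TC}_s$ of a closed simply connected manifold.

**Method.** Following [CV, CCGHV], we test maximality of $\mathrm{TC}_s$ by pushing a homology class to the quotient of $\pi^s$ by a diagonal subgroup. It is observed in [CCGHV] that the orientation character of $M^s$, for $M$ non-orientable, descends to this quotient only when $s$ is even. We replace the orientation character by a character of infinite order. The parity condition then becomes a divisibility condition $f\in(t-3^{s-1})D$ in a finitely presented module $D$. Higman's embedding theorem lets us prescribe the set of $s$ for which it holds.

The use of central subgroups for upper bounds goes back to Grant [Gr]. The use of intersections of conjugates for lower bounds goes back to Grant, Lupton and Oprea [GLO].

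## 2. Preliminaries

Modules are left modules, $\otimes$ means $\otimes_{\mathbb Z}$, and $A_\Gamma$ denotes coinvariants. For a connected complex $Y$ with an epimorphism $\pi_1Y\to\Gamma$, we use the evaluation pairing
$$H^n(Y;A)\times H_n(Y;D)\longrightarrow(A\otimes D)_\Gamma .$$

Suppose $U\le\Gamma$ is free abelian of rank $m$ and fixes $x\in D$. We write $[U]\otimes x\in H_m(\Gamma;D)$ for the image of a generator of $H_m(U;\mathbb Z)$ under the inclusion and the coefficient map $1\mapsto x$. The signs of these classes will never matter.

Let $\pi=\pi_1X$, and let $\Delta\pi\le\pi^s$ be the diagonal subgroup. Let $I$ be the kernel of the augmentation $\mathbb Z[\pi^s/\Delta\pi]\to\mathbb Z$. The crossed homomorphism $g\mapsto g\Delta\pi-\Delta\pi$ defines the canonical class $\mathfrak v\in H^1(\pi^s;I)$.

**Theorem 2.1** ([EFMO]; see also [CCGHV, Theorem 1.1]; for $s=2$, [CF]). *If $\dim X=n\ge2$, then $\mathrm{TC}_s(X)<sn$ if and only if $\mathfrak v^{sn}$ pulls back to zero in $H^{sn}(X^s;I^{\otimes sn})$.*

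If $Z\le\pi$ is central, then $\Delta Z$ acts trivially on $\pi^s/\Delta\pi$. Hence $\mathfrak v$ is pulled back from $\pi^s/\Delta Z$.

**Lemma 2.2.** *Let $Y$ be a finite connected complex, and let $Y\to X^s$ be a map sending $\pi_1Y$ into a subgroup $\Gamma\le\pi^s$. Let $\Gamma\to Q$ be a homomorphism that kills every element whose $s$ coordinates are mutually conjugate in $\pi$. If $H^k(Q;A)\to H^k(Y;A)$ is nonzero for some $Q$-module $A$, then $\mathrm{TC}_s(X)\ge k$.*

*Proof.* Suppose $\mathrm{TC}_s(X)<k$. Then $Y$ is covered by $k$ open sets on each of which the map deforms into the diagonal. A loop in one of these sets gives an element of $\Gamma$ with mutually conjugate coordinates. So the principal $Q$-bundle over $Y$ is trivial on each set.

Its classifying map therefore factors, up to homotopy, through the quotient by $Q$ of the $k$-fold join of $Q$. This complex has dimension $k-1$, so the map on $H^k$ is zero. ∎

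We call a group *recursively presented* if it has a finite generating set and a recursively enumerable set of defining relations. Higman's theorem [Hi] says that every such group embeds in a finitely presented group. We also need two elementary facts.

- **(F1)** A transitive permutation module with finitely generated point stabilizer is finitely presented.
- **(F2)** Let $\Lambda$ be recursively presented, and let $V$ be a $\mathbb Z\Lambda$-module with finitely many generators and a recursively enumerable set of relations. Then $V\rtimes\Lambda$ is recursively presented.

For (F2), use the relations of $\Lambda$, the relations of $V$, and the relations saying that all $\Lambda$-conjugates of the module generators commute.

## 3. Complexes with prescribed top cohomology

**Lemma 3.1.** *Let $\Gamma$ be a finitely generated group and $D$ a finitely presented $\mathbb Z\Gamma$-module. Let $U\cong\mathbb Z^3$ be a subgroup fixing an element $d\in D$. There are a finite connected 3-complex $Y$, an epimorphism $\pi_1Y\to\Gamma$, and a class $[Y]\in H_3(Y;D)$ with the following properties.*

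1. *$Y$ contains the 2-skeleton of the torus $T^3=BU$, which induces the inclusion $U\le\Gamma$.*
2. *$[Y]$ maps to $[U]\otimes d\in H_3(\Gamma;D)$.*
3. *Evaluation on $[Y]$ is an isomorphism $H^3(Y;A)\to(A\otimes D)_\Gamma$ for every $\Gamma$-module $A$.*

*More generally, given $s$ such complexes $Y_i$ with data $(\Gamma_i,D_i)$, evaluation on $[Y_1]\times\dots\times[Y_s]$ is an isomorphism*
$$H^{3s}(Y_1\times\dots\times Y_s;A)\cong(A\otimes D_1\otimes\dots\otimes D_s)_{\Gamma_1\times\dots\times\Gamma_s}$$
*for every module $A$ over $\Gamma_1\times\dots\times\Gamma_s$.*

*Proof.* Present $D$ with generators $d_0=d,d_1,\dots,d_k$ and relations $\sum_l\lambda_{il}d_l=0$ for $1\le i\le m$. Let $\lambda\mapsto\bar\lambda$ be the involution of $\mathbb Z\Gamma$ induced by inversion. Put
$$K=(T^3)^{(2)}\vee B\vee S^2_1\vee\dots\vee S^2_m,$$
where $B$ is a wedge of circles indexed by a finite generating set of $\Gamma$. There is an evident epimorphism $\pi_1K\to\Gamma$.

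Lift each $\bar\lambda_{il}$ to $\mathbb Z[\pi_1K]$. Form $Y$ by attaching 3-cells $\xi_0,\dots,\xi_k$ to $K$. The attaching class of $\xi_l$ is $\sum_i\bar\lambda_{il}[S^2_i]\in\pi_2K$, plus the attaching class of the top cell of $T^3$ when $l=0$.

In the cellular chain complex of the $\Gamma$-cover of $Y$, write
$$\partial\xi_l=\sum_\sigma\bar\mu_{\sigma l}\,\sigma ,$$
where $\sigma$ runs over the 2-cells of $Y$. The relations $\sum_l\mu_{\sigma l}d_l=0$ consist of the chosen relations of $D$ and three redundant relations $\pm(g^{-1}-1)d_0=0$, one for each basis element $g$ of $U$. So the matrix $\mu$ gives a free presentation
$$P_1\to P_0\to D\to0.$$

In particular $\sum_l\xi_l\otimes d_l$ is a cycle. Let $[Y]$ be its class. The coboundary $C^2(Y;A)\to C^3(Y;A)$ is obtained by applying the right exact functor $(A\otimes-)_\Gamma$ to $P_1\to P_0$. This proves (3).

The top coboundary of a product is obtained in the same way, up to signs, from the tensor product presentation of $D_1\otimes\dots\otimes D_s$. This proves the last assertion.

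Finally, collapsing the spheres $S^2_i$ extends to a map $Y\to T^3\vee B$. On chains, it sends $\xi_0$ to the top cell and the other $\xi_l$ to zero. This map is an isomorphism on $\pi_1$, so $Y\to B\Gamma$ factors through it up to homotopy. This proves (2), and (1) holds by construction. ∎

The next lemma lets us detect arbitrary elements of a module in group homology.

**Lemma 3.2.** *Let $H$ be recursively presented. There are a recursively presented group $G$, an epimorphism $G\to H$ with finitely generated kernel, and a subgroup $W\cong\mathbb Z^2$ of that kernel, such that*
$$E\longrightarrow H_2(G;E),\qquad x\longmapsto[W]\otimes x,$$
*is injective for every $H$-module $E$. If $H=1$, then $G=\mathbb Z^2$.*

*Proof.* Let $H\times H$ act on two copies $\Omega_1,\Omega_2$ of the set $H$ by
$$(a,b)\cdot y_1=ay_1,\qquad(a,b)\cdot y_2=ay_2b^{-1}.$$
The action on $\Omega_1\times\Omega_2$ is free and transitive. Put
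$$G=(\mathbb Z\Omega_1\oplus\mathbb Z\Omega_2)\rtimes(H\times H).$$
This group is recursively presented by (F1) and (F2).

Map $G$ onto the second factor $H$. Let $z_i\in\mathbb Z\Omega_i$ be the basis element corresponding to $1\in H$, and put $W=\langle z_1,z_2\rangle$. Since $H\times1$ is transitive on each $\Omega_i$, the kernel of $G\to H$ is generated by $W$ and $H\times1$.

The projections $G\to\mathbb Z\Omega_i$ are crossed homomorphisms. They define classes $\alpha_i\in H^1(G;\mathbb Z\Omega_i)$. Evaluating $\alpha_1\smile\alpha_2$ gives a homomorphism
$$H_2(G;E)\to(\mathbb Z[\Omega_1\times\Omega_2]\otimes E)_{H\times H}\cong E,$$
where the isomorphism sends $z_1\otimes z_2\otimes x$ to $x$.

The group $W$ acts trivially on all these modules, and $\alpha_i(z_j)=\delta_{ij}z_i$. So the homomorphism sends $[W]\otimes x$ to $\pm x$. ∎

## 4. Topological complexity as a divisibility problem

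Let $C=\langle t\rangle$ be infinite cyclic.

**Proposition 4.1.** *Let $H$ be recursively presented, and let $D$ be a finitely presented $\mathbb Z[C\times H]$-module. Let $e\in D$, put $f=(t-1)e$, and suppose $2f=0$. There is a finite connected 3-complex $X$ such that, for all $s\ge2$,*
$$\mathrm{TC}_s(X)=\begin{cases}3s-1,&f\in(t-3^{s-1})D,\\3s,&f\notin(t-3^{s-1})D.\end{cases}$$
*If $H=1$, one can take $\pi_1X=\mathbb Z^6$.*

### Step 1. Construction

Take $W\le G\to H$ from Lemma 3.2. Embed $G$ in a finitely presented group $\widehat G$, choosing $\widehat G=G$ if $H=1$. Put
$$\pi=C\times\widehat G\times\mathbb Z^3,\qquad\Gamma_0=C\times\mathbb Z^3,\qquad\Gamma_1=C\times G .$$
Then $\Gamma_0$ is central in $\pi$, and $\Gamma_0\cap\Gamma_1=C$.

Let $D_0=\mathbb Z[1/3]$, with $t$ acting by $1/3$ and $\mathbb Z^3$ acting trivially. This is a finitely presented $\Gamma_0$-module.

Let $D_1=D$, regarded as a $\Gamma_1$-module. By (F1), $\mathbb Z[C\times H]$ is finitely presented over $\mathbb Z\Gamma_1$. Hence so is $D_1$. The element $2e$ is fixed by $C\times W$, because $2f=0$ and $W$ acts trivially.

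Apply Lemma 3.1 to obtain complexes $Y_0$ and $Y_1$ realizing the classes
$$c_0=[\mathbb Z^3]\otimes1\in H_3(\Gamma_0;D_0),\qquad c_1=[C\times W]\otimes2e\in H_3(\Gamma_1;D_1).$$

Wedge $Y_0\vee Y_1$ with a finite presentation complex for $\pi$. For each element of a finite generating set of $\pi_1(Y_0\vee Y_1)$, attach a 2-cell identifying it with its image in $\pi$. The result is a finite 3-complex $X$ with $\pi_1X=\pi$, all of whose 3-cells lie in $Y_0\vee Y_1$.

### Step 2. The bound $\mathrm{TC}_s(X)\ge3s-1$

Let $T^2\subset Y_1$ be the torus carrying $W$. We apply Lemma 2.2 to $T^2\times Y_0^{s-1}$, with $\Gamma=Q=W\times\Gamma_0^{s-1}$. An element of this group with mutually conjugate coordinates is trivial, since $\Gamma_0$ is central and $W\cap\Gamma_0=1$.

The generator of $H^3(\mathbb Z^3;\mathbb F_2)$, pulled back to $\Gamma_0$, evaluates on $c_0$ to the nonzero element of $(\mathbb F_2\otimes D_0)_{\Gamma_0}=\mathbb F_2$. It is therefore nonzero on $Y_0$. By the Künneth theorem,
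$$H^{3s-1}(Q;\mathbb F_2)\to H^{3s-1}(T^2\times Y_0^{s-1};\mathbb F_2)$$
is nonzero. So $3s-1\le\mathrm{TC}_s(X)\le3s$.

### Step 3. Reduction to group homology

For $w\in\{0,1\}^s$ put
$$Y_w=\prod_iY_{w_i},\qquad\Gamma_w=\prod_i\Gamma_{w_i},\qquad D_w=\bigotimes_iD_{w_i},\qquad c_w=c_{w_1}\times\dots\times c_{w_s}.$$
Let $Z_w=\Gamma_w\cap\Delta\Gamma_0$. This equals $\Delta\Gamma_0$ if $w=(0,\dots,0)$, and $\Delta C$ otherwise. Put $Q_w=\Gamma_w/Z_w$ and $E_w=(D_w)_{Z_w}$, and let
$$\bar c_w\in H_{3s}(Q_w;E_w)$$
be the image of $c_w$.

**(a)** *If $\bar c_w=0$ for all $w$, then $\mathrm{TC}_s(X)<3s$.*

Each $3s$-cell of $X^s$ lies in exactly one $Y_w$. Each $(3s-1)$-cell lies in at most one, since all its factors have dimension at least two. So a $3s$-dimensional cohomology class that vanishes on every $Y_w$ vanishes on $X^s$.

Let $A=I^{\otimes3s}$. Since $\Gamma_0$ is central, the restriction of $\mathfrak v^{3s}$ to $Y_w$ is pulled back from a class $\alpha_w\in H^{3s}(Q_w;A)$. Under the isomorphism of Lemma 3.1, this restriction corresponds to
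$$\langle\alpha_w,\bar c_w\rangle\in(A\otimes E_w)_{Q_w}=(A\otimes D_w)_{\Gamma_w}.$$
So (a) follows from Theorem 2.1.

**(b)** *If $\bar c_w\ne0$ for $w=(1,0,\dots,0)$, then $\mathrm{TC}_s(X)=3s$.*

If the coordinates of $g\in\Gamma_w$ are mutually conjugate, they all equal the central element $g_2$. Thus $g\in Z_w$. Moreover,
$$H^{3s}(Q_w;\operatorname{Hom}(E_w,\mathbb Q/\mathbb Z))\cong\operatorname{Hom}(H_{3s}(Q_w;E_w),\mathbb Q/\mathbb Z),$$
so some cohomology class of $Q_w$ pairs nontrivially with $\bar c_w$. Since $\bar c_w$ comes from $Y_w$, this class is nonzero on $Y_w$. So (b) follows from Lemma 2.2.

### Step 4. Computation of $\bar c_w$

Let $k$ be the number of ones in $w$. After permuting coordinates, we may assume that they come first. Let $t_i$ denote $t$ in the $i$th coordinate, and write $[t_i]$ for $[\langle t_i\rangle]$. Put
$$\varepsilon=[t]\otimes2e\in H_1(C;D),\qquad u=1\in H_0(C;D_0).$$

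The subgroup $U=W^k\times(\mathbb Z^3)^{s-k}$ acts trivially on $D_w$. Up to sign, $c_w$ is the image of the class
$$\varepsilon^{\times k}\times u^{\times(s-k)}\times[U]\in H_{3s}(C^s\times U;D_w). \tag{2}$$

The key identity is
$$\varepsilon\times u=[t_2]\otimes(f\otimes1)\quad\text{in }H_1(C^2;D\otimes D_0). \tag{3}$$
Here $t_2$ fixes $f\otimes1$ because $2f=0$. To prove (3), use the Koszul complex of $C^2$, in which
$$\partial([t_1\wedge t_2]\otimes m)=[t_2]\otimes(t_1-1)m-[t_1]\otimes(t_2-1)m.$$
For $m=e\otimes3$, the right side is $[t_2]\otimes(3f\otimes1)+[t_1]\otimes(2e\otimes1)$. Since $-3f=f$, this gives (3).

*Case $k=0$.* The class $c_w$ comes from $H_{3s}(U;\mathbb Z)$. The image of $U$ in $Q_w$ is free abelian of rank $3s-3$. Hence $\bar c_w=0$.

*Case $k=s$.* The group $(C^s\times U)/\Delta C$ is free abelian of rank $3s-1$. By (2), $\bar c_w=0$.

*Case $2\le k<s$.* The product (2) has a factor $\varepsilon\times\varepsilon\times u$. By (3), this factor is represented by
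$$[t_1\wedge t_3]\otimes(2e\otimes f\otimes1).$$
It vanishes because $2e\otimes f=e\otimes2f=0$. Hence $\bar c_w=0$.

*Case $k=1$.* Put $r=s-1$. The generator of $\Delta C$ acts on $D_w=D[1/3]$ as $3^{-r}t$. Therefore
$$E_w=D[1/3]/(t-3^r)=D/(t-3^r)D.$$
The second equality holds because $3^r=t$ is already invertible on the last module.

Identify $Q_w$ with the complement $G\times\Gamma_0^r$ of $\Delta C$ in $\Gamma_w$. On $E_w$, the group $G$ acts through $H$, each of $t_2,\dots,t_s$ acts by $1/3$, and $\mathbb Z^{3r}$ acts trivially. Let $\bar f$ be the image of $f$ in $E_w$. By (2) and (3),
$$\bar c_w=[W\times\langle t_2\rangle\times\mathbb Z^{3r}]\otimes\bar f .$$
This is zero if $\bar f=0$.

Suppose $\bar f\ne0$. Identifying $t_2,\dots,t_s$ with one another gives a quotient $G\times\mathbb Z^{3r+1}$ of $Q_w$ that still acts on $E_w$. Push $\bar c_w$ to this quotient. Then apply, $3r+1$ times, the connecting map
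$$H_{j+1}(\Lambda\times\mathbb Z;E_w)\to H_j(\Lambda;E_w)$$
of the Wang sequence. By naturality, the result is $[W]\otimes\bar f\in H_2(G;E_w)$. This is nonzero by Lemma 3.2, so $\bar c_w\ne0$.

Thus $\bar c_w\ne0$ exactly when $k=1$ and $f\notin(t-3^{s-1})D$. Together with Steps 2 and 3, this proves Proposition 4.1. ∎

**Example 4.2.** Take $H=1$, $D=\mathbb Z/4$ with $t=-1$, and $e=1$. Then $f=2$. The operator $t-3^{s-1}$ is $0$ for even $s$ and $2$ for odd $s$. We obtain a finite 3-complex with fundamental group $\mathbb Z^6$ and
$$(\mathrm{TC}_2,\mathrm{TC}_3,\mathrm{TC}_4,\dots)=(6,8,12,14,18,20,\dots).$$
This already disproves the rationality conjecture, without using Higman's theorem.

## 5. An embedding lemma for modules

Let $R=\mathbb Z[C]=\mathbb Z[t^{\pm1}]$.

**Lemma 5.1.** *Let $N_0$ be an $R$-module with generators $x_k$, $k\in\mathbb Z$, and a recursively enumerable set of defining relations. There are a recursively presented group $H$ and a finitely presented $R[H]$-module $D$ that contains $N_0$ as an $R$-module direct summand.*

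*Proof.* **The group.** Put $N=N_0\oplus\bigoplus_{k\in\mathbb Z}Rb_k$. Consider three $R$-linear automorphisms of $N$:

- multiplication by $t$;
- the map fixing $N_0$ and sending $b_k$ to $b_{k+1}$;
- the map fixing $N_0$ and sending $b_k$ to $b_k+x_k$.

The orbit $\mathcal O$ of $b_0$ under the group they generate spans $N$ as an abelian group.

Let $V=N\oplus N$. Let the free group $\Lambda$ of rank five act on $V$ through these three automorphisms of the first summand, the swap $(x,y)\mapsto(y,x)$, and the shear $(x,y)\mapsto(x+y,y)$. Put $v_1=(b_0,0)$ and $v_2=(0,b_0)$.

The element $v_1$ generates $V$ as a $\mathbb Z\Lambda$-module. Its annihilator is recursively enumerable, since the action is given by explicit formulas and the relations of $N_0$ are recursively enumerable. By (F2), $H=V\rtimes\Lambda$ is recursively presented.

**The module.** The affine action of $H$ on $V$ is transitive with stabilizer $\Lambda$. By (F1), the group ring $R[V]$ is a finitely presented $R[H]$-module. Its submodules are exactly its $\Lambda$-invariant ideals.

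Write $[v]$ for its basis elements, and put $\langle v\rangle=[v]-[0]$. Let $J$ be the submodule generated by the two elements
$$\langle v_1\rangle\langle v_2\rangle\qquad\text{and}\qquad\langle tv_1\rangle-t\langle v_1\rangle .$$
Then $D=R[V]/J$ is finitely presented. We show that $D\cong R\oplus V$ as an $R$-module, which proves the lemma.

Let $\mathfrak m$ be the augmentation ideal of $R[V]$, so $J\subseteq\mathfrak m$. The group $\Lambda$ can apply the three automorphisms to either summand independently. Hence $J$ contains $\langle(x,0)\rangle\langle(0,y)\rangle$ for all $x,y\in\mathcal O$. The identities
$$\langle v+v'\rangle=\langle v\rangle+[v]\langle v'\rangle,\qquad\langle-v\rangle=-[-v]\langle v\rangle$$
extend this to all $x,y\in N$.

Applying the shear gives $\langle(x,0)\rangle\langle(y,y)\rangle\in J$. The first identity then gives $\langle(x,0)\rangle\langle(y,0)\rangle\in J$. Applying the swap as well, we conclude that $\mathfrak m^2\subseteq J$.

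Now $\mathfrak m/\mathfrak m^2\cong R\otimes V$ via $\langle v\rangle\mapsto1\otimes v$. Under this isomorphism, $J/\mathfrak m^2$ is the $R$-span of the elements $1\otimes tv-t\otimes v$ with $v\in\Lambda v_1$. By additivity, it contains these elements for every $v\in V$. Therefore $\mathfrak m/J\cong R\otimes_RV=V$, and $D\cong R\oplus V$. ∎

## 6. Proof of Theorem A

Let $S$ be recursively enumerable, and put $S'=\{s-1:s\in S\}$, a set of positive integers. Let $N_0$ have generators $x_k$, $k\in\mathbb Z$, and relations
$$2(t-1)x_0=0,\qquad(t-3^k)x_k=(t-1)x_0\quad(k\in S').$$
Put $e=x_0$ and $f=(t-1)e$. We claim that, for $r\ge1$,
$$f\in(t-3^r)N_0\iff r\in S'. \tag{4}$$

If $r\in S'$, this is one of the relations. If $r\notin S'$, let $t$ act on $\mathbb Q/\mathbb Z[1/3]$ as multiplication by $3^r$. Define an $R$-linear map $N_0\to\mathbb Q/\mathbb Z[1/3]$ by
$$x_k\longmapsto\frac1{2(3^r-3^k)}\qquad(k\in S'\cup\{0\}),$$
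sending the other generators to zero. This respects the relations. It kills $(t-3^r)N_0$ and sends $f$ to $1/2\ne0$. This proves (4).

By Lemma 5.1, $N_0$ is an $R$-module direct summand of a finitely presented $\mathbb Z[C\times H]$-module $D$. So (4) also holds with $D$ in place of $N_0$. Proposition 4.1 gives the required complex. Example 4.2 gives the assertion about $\mathbb Z^6$.

For the converse we use simplicial approximation, as in [Go]. Replace $X$ by a homotopy equivalent finite simplicial complex. Then $\mathrm{TC}_s(X)\le k$ if and only if $X^s$ has a cover by $k+1$ open sets, on each of which the $s$ projections to $X$ are homotopic. By the Lebesgue number lemma and regular neighbourhoods, we may replace open sets by subcomplexes of an iterated barycentric subdivision.

On such a subcomplex, the projections are homotopic if and only if, after some further subdivision, they have simplicial approximations joined by finite chains of contiguous maps. These finite certificates can be enumerated and checked. Hence $\{(s,k):\mathrm{TC}_s(X)\le k\}$ is recursively enumerable, and the converse follows. ∎

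## 7. Proof of Theorem B

Let $(d,n)$ be $(1,4)$ or $(2,3)$, and put $q=2^b$. We construct a closed oriented $(d-1)$-connected $dn$-manifold $M$ with
$$\pi_dM=\mathbb Z/q\oplus\mathbb Z^{n-1},\qquad\operatorname{cat}(M^s)=ns-\lfloor s/b\rfloor .$$
The assertions about $\mathrm{TC}_s$ then follow from (1).

### Construction

Form $B$ from $S^d\times S^d$ by attaching a $(d+1)$-cell along a degree $q$ map to the first sphere. Put
$$P=(S^d)^n\ \subset\ Y=B\times(S^d)^{n-2},\qquad\Pi=\pi_dY=\mathbb Z/q\oplus\mathbb Z^{n-1}.$$

The map $P\#P\to P\vee P\to P\subset Y$ is onto on $\pi_d$ and sends the fundamental class to $2[P]$. Its kernel on $\pi_d$ is normally generated by finitely many elements. Represent these by disjoint embedded $d$-spheres. Their normal bundles are trivial, since $P\#P$ is orientable and spin.

Perform surgery on these spheres, and call the result $M$. The map to $Y$ extends over the trace of the surgeries, and the extension is an isomorphism on $\pi_i$ for $i\le d$. Up to homotopy, the trace is obtained from $M$ by attaching cells of dimension $dn-d\ge d+2$. We therefore obtain a map
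$$\phi:M\to Y,\qquad\phi_*[M]=2[P],$$
which is an isomorphism on $\pi_i$ for $i\le d$.

### Upper bound

We use the theorem of Schwarz and Berstein [Sc, Be]. A $(d-1)$-connected complex $Z$ of dimension $dk\ge3$ has $\operatorname{cat}Z\le k$. Equality holds exactly when $\mathfrak b^k\ne0$, where $\mathfrak b\in H^d(Z;\widetilde H_{d-1}(\Omega Z))$ is the primary obstruction to a section of the based path fibration.

The class $\mathfrak b$ is pulled back from $K(\pi_dZ,d)$. If $Z$ is a closed oriented manifold, Poincaré duality therefore shows that $\operatorname{cat}Z<k$ whenever $[Z]$ maps to zero in $H_{dk}(K(\pi_dZ,d);\mathbb Z)$.

Let $\kappa\in H_{dn}(K(\Pi,d);\mathbb Z)$ be the image of $[P]$. Precompose $P\to K(\Pi,d)$ with a degree $q$ map on the first sphere. Maps $P\to K(\Pi,d)$ are classified by $\operatorname{Hom}(H_dP,\Pi)$, so the composite factors up to homotopy through $(S^d)^{n-1}$. Hence $q\kappa=0$.

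The image of $[M^b]$ in $H_*(K(\Pi^b,d);\mathbb Z)$ is therefore
$$(2\kappa)^{\times b}=(q\kappa)\times\kappa^{\times(b-1)}=0.$$
So $\operatorname{cat}(M^b)\le nb-1$. Since $\operatorname{cat}M\le n$ and category is subadditive under products,
$$\operatorname{cat}(M^s)\le ns-\lfloor s/b\rfloor .$$

### Lower bound

**Lemma 7.1.** *Let $M$ be a closed connected oriented manifold. Let $\omega,z_1,\dots,z_{n-2}$ be integral cohomology classes of positive degree, with*
$$\langle\omega z_1\cdots z_{n-2},[M]\rangle=m.$$
*Suppose that the reduction of $\omega$ modulo $q$ is a product $\alpha\beta$ of two classes of positive degree. If $j\ge0$ and $\operatorname{cat}(M^s)\le ns-j$, then $q^j$ divides $m^s$.*

*Proof.* Put $Z=M^s$. Let $Z_i$ be the $(i+1)$-fold fibre product over $Z$ of the based path space $PZ$. These spaces form a simplicial space. Let
$$K=\bigoplus_{i,l\ge0}C^l(Z_i;\mathbb Z)$$
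be its total singular cochain complex. It is a differential graded ring with the usual front-face/back-face product, and pullback $C^*(Z)\to K$ is a map of differential graded rings.

Let $F^a\subset K$ be the sum of the terms with $i\ge a$. Then $F^aF^{a'}\subseteq F^{a+a'}$. The complex $K/F^1=C^*(PZ)$ is torsion-free. It has no positive-degree cohomology, either integrally or modulo $q$. So every positive-degree class, with either coefficient ring, has a representative in $F^1$.

We claim that the pullback of $\omega$ along any projection $Z\to M$ has a representative in $F^2+qF^1$. Represent $\alpha$ and $\beta$ in $F^1$ modulo $q$. After changing a representative of $\omega$ by a coboundary, we may write it as $x+qy$ with $x\in F^2$.

In $K/F^1$ the element $qy$ is a cocycle. Hence $y$ is a cocycle there, and so a coboundary there. Subtracting $q$ times a coboundary from our representative, we arrange that $y\in F^1$. This proves the claim.

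Let $\mu\in H^*(Z;\mathbb Z)$ be the $s$-fold cross product of $\omega z_1\cdots z_{n-2}$. By the claim, its image in $H^*(K)$ has a representative in
$$(F^n+qF^{n-1})^s\subseteq\sum_{i=0}^sq^iF^{ns-i}. \tag{5}$$

Now cover $Z$ by open sets $U_0,\dots,U_{ns-j}$ admitting sections $U_i\to PZ$. The sections define maps $U_{a_0}\cap\dots\cap U_{a_i}\to Z_i$ for $a_0<\dots<a_i$. These induce a cochain map
$$\rho:K\to\check C$$
to the total Čech complex of the ordered cover, with values in singular cochains.

The composite $C^*(Z)\to\check C$ is the Mayer–Vietoris quasi-isomorphism. Also $\rho(F^{ns-j+1})=0$, because the cover has only $ns-j+1$ members.

By (5), $\mu$ is represented in $\check C$ by a cocycle divisible by $q^j$. Since $\check C$ is torsion-free, that cocycle is $q^j$ times a cocycle. So $\mu$ is divisible by $q^j$ in $H^*(Z;\mathbb Z)$. Evaluating on $[Z]$ gives $q^j\mid m^s$. ∎

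To apply the lemma, let $\omega\in H^{2d}(B;\mathbb Z)$ be dual to the top cell of $S^d\times S^d$. The space $B$ is a subcomplex of $(S^d\cup_qe^{d+1})\times S^d$. Modulo $q$, the class $\omega$ is the restriction of the cross product of the two $d$-dimensional generators.

Let $z_1,\dots,z_{n-2}$ be the generators of the remaining sphere factors of $Y$, and pull all these classes back along $\phi$. Since $\phi_*[M]=2[P]$, Lemma 7.1 applies with $m=2$.

Thus $\operatorname{cat}(M^s)\le ns-j$ forces $2^{bj}\mid2^s$, that is, $j\le\lfloor s/b\rfloor$. This matches the upper bound and proves Theorem B. ∎

## 8. Concluding remarks

The two mechanisms are independent. In Theorem B the failure is already visible in the sequence $\operatorname{cat}(M^s)$. The complexes of Theorem A have mod 2 cup length three, by Step 2 of Section 4, so $\operatorname{cat}(X^s)=3s$ for every $s$. Their irregularity belongs to $\mathrm{TC}_s$ alone.

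Our results do not decide whether the rationality conjecture holds for finite aspherical complexes. They also leave open whether $\mathcal F_X$ is always a rational function, with an arbitrary denominator, when $X$ is simply connected or a closed manifold.

## References

[BGRT] I. Basabe, J. González, Y. Rudyak, D. Tamaki, *Higher topological complexity and its symmetrization*, Algebr. Geom. Topol. 14 (2014), 2103–2124.

[Be] I. Berstein, *On the Lusternik–Schnirelmann category of Grassmannians*, Math. Proc. Cambridge Philos. Soc. 79 (1976), 129–134.

[CCGHV] N. Cadavid-Aguilar, D. Cohen, J. González, S. Hughes, L. Vandembroucq, *On the higher topological complexity of manifolds with abelian fundamental group*, arXiv preprint, June 2025.

[CF] A. Costa, M. Farber, *Motion planning in spaces with small fundamental groups*, Commun. Contemp. Math. 12 (2010), 107–119.

[CGG] N. Cadavid-Aguilar, J. González, A. Guzmán-Sáenz, *The stability of the higher topological complexity of real projective spaces: an approach to their immersion dimension*, arXiv:1609.07565.

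[CV] D. Cohen, L. Vandembroucq, *On the topological complexity of manifolds with abelian fundamental group*, Forum Math. 33 (2021).

[Da] D. Davis, *A lower bound for higher topological complexity of real projective space*, arXiv:1709.04443.

[EFMO] A. Espinosa Baro, M. Farber, S. Mescher, J. Oprea, *Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions*, arXiv:2312.01124.

[Fa] M. Farber, *Topological complexity of motion planning*, Discrete Comput. Geom. 29 (2003), 211–221.

[FKS] M. Farber, D. Kishimoto, D. Stanley, *Generating functions and topological complexity*, Topology Appl. (2020); arXiv:2003.04876.

[FO] M. Farber, J. Oprea, *Higher topological complexity of aspherical spaces*, Topology Appl. 258 (2019), 142–160.

[GJ] J. González, E. Jauhari, *On the sequential topological complexity and the LS-category of the cofiber of higher diagonals for symmetric products of non-orientable surfaces*, arXiv:2603.14788.

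[GLO] M. Grant, G. Lupton, J. Oprea, *New lower bounds for the topological complexity of aspherical spaces*, Topology Appl. 189 (2015), 78–91.

[Go] J. González, *Simplicial complexity: piecewise linear motion planning in robotics*, New York J. Math. 24 (2018), 279–292.

[Gr] M. Grant, *Topological complexity, fibrations and symmetry*, Topology Appl. 159 (2012), 88–97.

[Hi] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London Ser. A 262 (1961), 455–475.

[HL] S. Hughes, K. Li, *Higher topological complexity of hyperbolic groups*, J. Appl. Comput. Topol. 6 (2022), 323–329.

[Ru] Y. Rudyak, *On higher analogs of topological complexity*, Topology Appl. 157 (2010), 916–920.

[Sc] A. Schwarz, *The genus of a fiber space*, Amer. Math. Soc. Transl. (2) 55 (1966), 49–140.
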